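\documentclass{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\RA}{\textsc{Reachable Assignment}}
\newcommand{\rt}[1]{\overrightarrow{#1}}
\newcommand{\lt}[1]{\overleftarrow{#1}}
\newcommand{\na}{\bar a}
\newcommand{\nb}{\bar b}
\newcommand{\nc}{\bar c}

\title{One Cycle Is One Too Many: Reaching an Assignment by Swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the swap market of Gourv\`es, Lesca and Wilczynski (IJCAI-17), each agent owns
one object, and neighbors in a social network trade whenever both gain. The
\RA{} problem asks whether such trades can produce a prescribed assignment. It is
known to be polynomial-time solvable on trees and on cycles and NP-complete on
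cliques, while its complexity on sparse networks has remained open.
We show that it is NP-complete on networks with a single cycle, even on a cycle
with fifteen pendant paths. It is also NP-complete on the complete bipartite
graphs $K_{2,n}$. On the positive side, we give a polynomial-time algorithm that
covers both known tractable cases. A dichotomy follows: on a graph class closed
under topological minors and under attaching leaves, the problem is
polynomial-time solvable if the blocks have bounded size, and NP-complete
otherwise.
\end{abstract}

\section{Introduction}

In a housing market~\cite{SS74}, every agent brings one indivisible object and
hopes to leave with a better one. If there is no central authority, then the
agents have to find their own trades. Gourv\`es, Lesca and
Wilczynski~\cite{GLW17} model this by a social network in which two adjacent
agents may swap their current objects if both strictly improve. A basic question
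about this process is which outcomes it can have. \RA{} is the problem of
deciding whether a given assignment is one of them.

As an example, let agents $1,2,3,4$ form a cycle in this order. We write
preference lists from the initial object up to the target object:
\[
1\colon x_1\prec x_4,\qquad 2\colon x_2\prec x_1,\qquad
3\colon x_3\prec x_1\prec x_2,\qquad 4\colon x_4\prec x_1\prec x_3 .
\]
Agent~2 wants the object of her neighbor~1 but has nothing to offer for it.
Nevertheless the target is reachable, because $x_1$ can take the detour through
agents 4 and~3.

On a tree there are no detours, and the problem is easy~\cite{GLW17}. On a cycle
each object has two possible routes, and the problem reduces to
\textsc{2-SAT}~\cite{MB20}. Attaching trees to a cycle still leaves each object
with at most two routes, so one may expect that the two algorithms can be
combined. To the best of our knowledge, the complexity was open for these graphs,
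and likewise for cacti, outerplanar graphs, graphs of treewidth two and graphs of
maximum degree three. We settle all of these cases.
\begin{itemize}
\item Our main result is that \RA{} is NP-complete on a cycle with fifteen paths
attached at distinct vertices (Theorem~\ref{thm:cycle}). Such a graph belongs to
all classes just mentioned, and deleting one edge turns it into a tree.
\item The problem is also NP-complete on $K_{2,n}$ (Theorem~\ref{thm:hubs}), where
two vertices cover all edges and every cycle has length four.
\item It is polynomial-time solvable if every block has bounded size or is a cycle
with at most one cut vertex (Theorem~\ref{thm:alg}). This includes trees, cycles,
and a cycle with one pendant tree.
\end{itemize}
Together these results determine the complexity on every class that is closed
under topological minors and under attaching leaves (Theorem~\ref{thm:dich}).

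\paragraph{Related Work.}
Gourv\`es et al.~\cite{GLW17} introduced \RA{}, proved it NP-complete on general
graphs, and solved it on trees. Closest to our work is that of M\"uller and
Bentert~\cite{MB20}, who gave a cubic-time algorithm for cycles and proved
NP-hardness on cliques. Ito et al.~\cite{IKK22} studied the problem under
dichotomous preferences, and Li, Plaxton and Sinha~\cite{LPS21} studied a variant
in which the network connects objects instead of agents.

Whether one given agent can obtain one given object is NP-complete to decide
already on trees~\cite{GLW17}. On paths, this question was solved in polynomial
time by Bentert, Chen, Froese and Woeginger~\cite{BCFW19} and by Huang and
Xiao~\cite{HX19}. The algorithms in~\cite{BCFW19,HX19,MB20} use the fact that
the preferences determine the edge on which two objects pass each other. They
guess a small part of the solution and leave the rest to \textsc{2-SAT}. We use
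this technique in Section~\ref{sec:alg}.

\subsection{Preliminaries}

An instance of \RA{} has a graph $G$ whose vertices are the \emph{agents}, and as
many \emph{objects} as agents. Each agent $v$ has a \emph{list} of distinct objects
in increasing order $\prec_v$ of preference. The first entries of the lists form
the initial assignment, and the last entries form the target assignment. (Objects
that an agent ranks outside this range are irrelevant and are omitted.) If
adjacent agents $v$ and $w$ hold $p$ and $q$, and if $p\prec_v q$ and
$q\prec_w p$, then they may \emph{swap}. The question is whether there is a
\emph{solution}, that is, a sequence of swaps leading to the target. Each swap
moves two agents up their lists, so the problem is in NP.

An object never returns to an agent. In a solution it therefore follows a path,
its \emph{route}, from its \emph{origin} to its \emph{destination}. The following
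is a form of the observation on swap positions from~\cite{BCFW19}.

\begin{lemma}\label{lem:flip}
Suppose that in a solution both $p$ and $q$ use the edge $\{v,w\}$, and that
$p\prec_v q$ and $q\prec_w p$. Then $v$ gives $p$ to $w$ in exchange for $q$.
\end{lemma}
\begin{proof}
Since $v$ holds $p$ before $q$, object $p$ crosses the edge no later than $q$.
Agent $w$ gives the reverse inequality. So both objects cross in the same swap,
in which $v$ improves.
\end{proof}

It is convenient to work with a generalization. In a \emph{phased instance}, each
list is cut into intervals of length at least two, called \emph{phases}. Every
object is the first entry of exactly one phase, at its origin, and the last entry
of exactly one phase, at its destination. An agent works through her phases in
order. She begins a phase by picking up its first object, swaps only for objects
of that phase, and ends it by putting aside its last object. A solution completes
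all phases. Lemma~\ref{lem:flip} remains true.

\begin{lemma}\label{lem:paths}
A phased instance can be transformed in polynomial time into an equivalent
instance of \RA{} by attaching a path with $k-1$ vertices to each agent with
$k\ge1$ phases and deleting the agents without phases.
\end{lemma}
\begin{proof}
Let the $i$-th phase of $v$ begin with $s_i$ and end with $e_i$. Agent $v$ keeps
her list, and the $j$-th agent $v_j$ on her path gets the list
\[
(s_{j+1},\,e_1,\,s_{j+2},\,e_2,\,\dots,\,s_k,\,e_{k-j}).
\]
Given a phased solution, whenever $v$ receives $e_i$ with $i<k$, we send $e_i$
along the path to $v_{k-i}$. On its way it is swapped with $s_{i+1},\dots,s_k$,
and $v$ is left with $s_{i+1}$.

Conversely, in a solution of the new instance, the objects crossing the bridge
$\{v,v_1\}$ are exactly $e_1,\dots,e_{k-1}$ and $s_2,\dots,s_k$. By the order of
$v$'s list, the $i$-th swap on the bridge exchanges $e_i$ for $s_{i+1}$. Hence all
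other swaps of $v$ stay within her phases.
\end{proof}

We describe solutions locally. A \emph{history} of a phase is a sublist that
contains its first and last entries, and a \emph{step} is a pair of consecutive
entries of a history. A \emph{plan} chooses a history for each phase and matches
all steps into swaps, each consisting of a step $(p,q)$ of one agent and a step
$(q,p)$ of a neighbor. We require that any two neighbors have their common swaps
in the same order. A \emph{deadlock} consists of a cycle of $G$ and one swap on
each of its edges such that, in one of the two directions around the cycle, each
swap precedes the next in the order of their common agent.

\begin{lemma}\label{lem:plan}
The swaps of a plan without a deadlock can be arranged into a solution.
\end{lemma}
\begin{proof}
Draw an arc $t\to t'$ if some agent has swap $t$ before swap $t'$. A topological
order of this digraph is a solution. If there is none, take a shortest directed
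cycle. It has length at least three, because neighbors agree on the order of their
common swaps. If two of its arcs $t\to t'$ and $u\to u'$ came from the same agent,
then $t\to u'$ or $u\to t'$ would be an arc and would give a shorter cycle. So the
arcs come from distinct agents, and they form a deadlock.
\end{proof}

A \emph{block} of a graph is a bridge or a maximal 2-connected subgraph. A
\emph{topological minor} of $G$ is a graph that has a subdivision contained in $G$.

\section{Small Blocks and Pendant Cycles}\label{sec:alg}

In this section we give our algorithm. It first splits the instance into its
blocks. Small blocks are then solved by exhaustive search and cycles by
\textsc{2-SAT}.

\begin{lemma}\label{lem:blocks}
In polynomial time one can either correctly reject an instance of \RA{} or compute
a phased instance on each block, such that the original instance is solvable if
and only if all of these are. Only cut vertices have more than one phase.
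\end{lemma}
\begin{proof}
We reject if some object has no path from its origin to its destination.
Otherwise, all such paths of an object use the same blocks, and they enter and
leave each block at the same vertices. Let $F_v$ be the set of objects that enter
or leave a block at $v$. Agent $v$ has to hold all of them, so we reject unless she
lists them. If her list has only one entry, then $F_v$ is now empty, and she gets
no phase.

Otherwise write $F_v=\{o_0\prec_v\dots\prec_v o_t\}$, where $o_0$ is her initial
and $o_t$ her target object. In a solution, any other object that she holds arrives
and departs through the same block. So all her swaps from giving away $o_{i-1}$ to
receiving $o_i$ lie in one block $B_i$, which $o_{i-1}$ enters and $o_i$ leaves at
$v$. We reject if there is no such block. Otherwise the interval from $o_{i-1}$ to
$o_i$ in her list, restricted to the objects that use $B_i$, becomes a phase of $v$
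in $B_i$.

A solution restricts to solutions of these phased instances. Conversely, solutions
of all phased instances together form a plan for the original one. It has no
deadlock, since every cycle lies in a single block.
\end{proof}

Now consider a phased instance on a cycle in which the \emph{inner} agents
$1,\dots,m$ have exactly one phase each, and the remaining agent $h$ has any number
of phases. We draw the cycle from left to right as a path $0,1,\dots,m+1$ whose two
ends both stand for $h$. \emph{Edge $w$} is the edge $\{w,w+1\}$.

Choose a direction for each object such that all agents on its route list it.
Cutting the routes at $h$ yields \emph{pieces}, which are directed subpaths of our
path. A piece is \emph{opening} if it starts at an inner agent and \emph{closing}
if it ends at one. There are $m$ pieces of each kind. Every piece is of at least
one kind, since no route leads from $h$ to $h$. Agents rank pieces as they rank
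the corresponding objects.

\begin{definition}
A \emph{numbering} consists of integers $I,J,\rho,\rho'\in\{0,\dots,m\}$ with
\begin{equation}\label{eq:num}
I\le\rho+\rho',\qquad J\le 2m-\rho-\rho',\qquad J-I=m-\rho-\rho',
\end{equation}
and of distinct names for the pieces, taken from $R_1,\dots,R_I$ for right-moving
pieces and from $L_1,\dots,L_J$ for left-moving pieces, such that the following
holds.
\begin{enumerate}
\item[(N1)] $R_i$ is opening iff $i\le\rho$, and closing iff $i>I-\rho'$.
$L_j$ is opening iff $j\le m-\rho$, and closing iff $j>J-m+\rho'$.
\item[(N2)] Of two opening (closing) pieces with the same direction, the one that
starts (ends) further in that direction has the smaller number.
\item[(N3)] For each position $w\in\{0,\dots,m+1\}$, the agent at $w$ ranks the
pieces containing $w$ in the order
$\dots,R_i,\,L_{i+w-\rho},\,R_{i+1},\,L_{i+1+w-\rho},\dots$
\item[(N4)] If $R_i$ and $L_{i+w-\rho}$ both use edge $w\in\{0,m\}$, then their
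objects lie in the same phase of $h$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:numbering}
A choice of directions belongs to a solution if and only if it has a numbering.
Every solution has a numbering in which each swap on edge $w$ is between some
$R_i$ and $L_{i+w-\rho}$.
\end{lemma}
\begin{proof}
We first count, assuming (N1), (N2) and that all names are used. Let $\rho_w$
right-moving pieces start in $\{w+1,\dots,m\}$, and let $\rho'_w$ right-moving
pieces end in $\{1,\dots,w\}$. Then $w-\rho+\rho_w$ left-moving pieces start in
$\{1,\dots,w\}$, and $m-w-\rho'+\rho'_w$ left-moving pieces end in
$\{w+1,\dots,m\}$. So the pieces using edge $w$ are the $R_i$ and $L_j$ with
\begin{equation}\label{eq:range}
\rho_w<i\le I-\rho'_w\qquad\text{and}\qquad
\rho_w+w-\rho<j\le J-m+w+\rho'-\rho'_w .
\end{equation}
The two ranges have equal length exactly if the equation in~\eqref{eq:num} holds.
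In that case they differ by a shift of $w-\rho$.

Take a solution. In each direction, number the opening pieces as in (N2), and then
the other pieces in the order in which they leave $h$. Let $\rho$ and $\rho'$ count
the right-moving opening and closing pieces. By Lemma~\ref{lem:flip}, pieces with
the same direction cannot overtake each other. This gives (N1) and (N2). The
inequalities in~\eqref{eq:num} hold because each piece is opening or closing. On
each edge, the $k$-th right-moving piece is swapped with the $k$-th left-moving
piece. Thus~\eqref{eq:range} gives the equation in~\eqref{eq:num} and the stated
form of the swaps, and hence (N3) and (N4).

Conversely, take a numbering. By (N1), the $m$ opening pieces use up all names
available to them, and so do the $m$ closing pieces. By~\eqref{eq:num} there are no
other names. So~\eqref{eq:range} applies, and we can pair the pieces on edge $w$
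as $(R_i,L_{i+w-\rho})$. Let the histories of an agent consist of the objects whose
routes visit her.

At an inner agent, each pair on an incident edge is a step by (N3), and its first
entry is the departing object. The same holds at $h$ by (N3) and (N4), because an
interior entry of a history of $h$ uses both of her edges. Each entry of a history
other than the last departs in exactly one pair. So the pairs account for all
steps. Neighbors order their common pairs alike by (N3), and we have a plan.

Suppose that the swaps $t_0,\dots,t_m$ on edges $0,\dots,m$ form a deadlock, say in
this direction. The object that agent~1 receives in $t_0$ is not her last one, so
she passes it on no later than in $t_1$. By the same argument agent~2 passes it on
no later than in $t_2$, and so forth. Its route leads from $h$ to $h$, which is
impossible. Lemma~\ref{lem:plan} now gives a solution.
\end{proof}

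The number of a piece seems to depend on the directions of many other objects.
The next lemma shows that a few of them suffice.

\begin{lemma}\label{lem:anchors}
Every solution has at most eight pieces, its \emph{anchors}, with the following
property. Given the anchors, their roles and numbers, and $I,J,\rho,\rho'$, one can
compute in polynomial time the numbers of the pieces of any object from its
direction.
\end{lemma}
\begin{proof}
Consider two opening pieces of opposite directions, one of which visits the start
of the other. Each end of their common subpath is an inner agent at which one of
them starts or ends. These two agents rank the pieces oppositely. By
Lemma~\ref{lem:flip}, the ranking changes on exactly one common edge $w$, and the
pieces are swapped there. We can read $w$ off the lists. By
Lemma~\ref{lem:numbering}, the number of either piece then determines that of the
other.

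Among the opening pieces, let $\alpha$ be the one with the rightmost start that
reaches position~0, and let $a$ be its start ($a=0$ if there is none). Let
$\alpha'$ be the right-moving one with the leftmost start. Define $\beta$, $b$ and
$\beta'$ symmetrically. These pieces are anchors if they exist. Let $p$ be any
other opening piece, starting at $s$.
\begin{itemize}
\item If $s<a$ and $p$ moves right, then $\alpha$ visits $s$, and we obtain the
number of $p$ from that of $\alpha$.
\item If $s<a$ and $p$ moves left, then $p$ reaches 0, because $\alpha$ cannot
overtake it. If $\alpha'$ starts to the left of $s$, then we obtain the number of
$p$ from that of $\alpha'$. Otherwise $p=L_s$.
\item The case $s>b$ is symmetric.
\item If $a<s<b$, then $p$ does not reach $h$. So the directions of all opening
pieces in this range are known, and we number them by counting on from $\alpha$ and
$\beta$ (from zero if the anchor is absent).
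\end{itemize}
Reversing time and all lists turns closing pieces into opening pieces, and the
numbers $i$ and $j$ into $I+1-i$ and $J+1-j$. So four more anchors handle the
pieces that are not opening.
\end{proof}

\begin{theorem}\label{thm:alg}
For every fixed $k$, \RA{} is polynomial-time solvable on graphs in which each
block has at most $k$ vertices or is a cycle with at most one cut vertex.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:blocks}. If there are $n$ objects, then a phased instance with
at most $k$ agents has at most $(n+1)^k$ states, and we search through them.

Consider a cycle with at most one cut vertex. If some agent has no phase, then
Lemma~\ref{lem:paths} yields an instance on a forest, whose blocks are edges.
Otherwise we are in the setting above. We try all values satisfying~\eqref{eq:num}
and all choices of anchors and their numbers. For each guess, the rules of
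Lemma~\ref{lem:anchors} give tentative names to the pieces of each object in each
of its two directions. We forbid a direction if some agent on the route does not
list the object or if the rules give no valid name.

Every violation of the distinctness of names or of (N1)--(N4) involves at most two
pieces. We can therefore exclude all violations by a \textsc{2-SAT} formula with
one variable per object, which is solvable in linear time~\cite{APT79}. A
satisfying assignment gives a numbering, and hence a solution by
Lemma~\ref{lem:numbering}. Conversely, a solution satisfies the formula of the
correct guess.
\end{proof}

\section{Graphs with One Cycle}

We now show that a constant number of cut vertices makes a cycle hard. The
difficulty is to express a clause of size three although each object has only two
routes. The main gadget does this with eight objects and five adjacent agents.

\begin{theorem}\label{thm:cycle}
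\RA{} is NP-complete, even if the graph is a cycle with fifteen paths attached at
distinct vertices.
\end{theorem}

\begin{proof}
We reduce from \textsc{3-SAT} with three distinct variables in each
clause~\cite{GJ79}. By Lemma~\ref{lem:paths}, it suffices to construct a phased
instance on a cycle in which fifteen agents have more than one phase. From left to
right, the cycle consists of
\[
g_1,\dots,g_5,\qquad\text{field 1},\qquad h_1,\dots,h_{10},\qquad\text{field 2},
\]
after which it returns to $g_1$. The fields are paths of agents with one phase
each. The objects of the clauses travel from the $g$-agents to the $h$-agents. The
objects of the variables travel from the $h$-agents to the $g$-agents. The two
kinds meet in the fields.

\paragraph{Lines and fillers.}
A \emph{line} $\rt P$ or $\lt P$ is a set $P$ of two objects together with a
direction. In the intended solutions, the two objects of a line move in opposite
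directions, and the one that moves in the direction of the line is \emph{active}.
Inside a list, $P$ stands for its two objects in any order.

Each occurrence of the symbol $\ell$ or $r$ in an agent's list stands for an
auxiliary object, a \emph{filler}, that she shares with her left or right neighbor,
respectively. For adjacent $g$-agents or $h$-agents, the $t$-th $r$ of the left one
is the $t$-th $\ell$ of the right one. It will begin a phase at one of them and
end a phase at the other. An edge \emph{carries} a sequence of lines if its swaps
move the active objects of these lines, in this order, each in exchange for a
filler.

An agent \emph{forwards} $\rt P$ by the phase $(\ell,P,r)$ and forwards $\lt P$ by
the phase $(r,P,\ell)$. The intended history omits the inactive object.

\paragraph{Objects.}
Each variable $x$ has the objects $X=\{x,\bar x\}$, named after its literals. Each
clause has its own eight objects $a,a',b,c,\na,\na',\nb,\nc$, from which we form the
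sets
\[
A=\{a,\na\},\quad A'=\{a',\na'\},\quad B=\{b,\nb\},\quad C=\{c,\nc\},\quad
D=\{a,\na'\},\quad D'=\{a',\na\}.
\]

\paragraph{Clause gadget.}
For each clause in turn, the $g$-agents get the following phases.
\begin{align*}
g_1&\colon\ (c,\nc,\ell),\ (\na,a,\ell),\ (r,b,\nb,\ell),\ (r,a',\na',\ell)\\
g_2&\colon\ (\nc,c,a,\na,b,\nb,\ell),\ (r,a',\na',\ell)\\
g_3&\colon\ (a,c,b,\nc,\nb,\na,a',\na',\ell)\\
g_4&\colon\ (b,a,\na',\nb,c,\nc,r),\ (a',\na,r)\\
g_5&\colon\ (\nb,b,r),\ (\na',a,r),\ (\ell,c,\nc,r),\ (\ell,a',\na,r)
\end{align*}
Table~\ref{tab:states} shows three ways to run these phases. We call them states
$a$, $b$ and $c$, after the only one of these three objects that moves right. In
every state, the edge to the left of $g_1$ carries $\lt C,\lt A,\lt B,\lt{A'}$, and
the edge to the right of $g_5$ carries $\rt B,\rt D,\rt C,\rt{D'}$.

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
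\toprule
 & state $a$ & state $b$ & state $c$\\
moving right & $a,\ a',\ \nb,\ \nc$ & $\na,\ \na',\ b,\ \nc$ & $\na,\ \na',\ \nb,\ c$\\
\midrule
\quad edge & $[*,c]\,[*,\na]\,[*,b]\,[*,\na']$ & $[*,c]\,[*,a]\,[*,\nb]\,[*,a']$
 & $[*,\nc]\,[*,a]\,[*,b]\,[*,a']$\\
$g_1$ & $c\ell\mid\na\ell\mid rb\ell\mid r\na'\ell$
 & $c\ell\mid\na a\ell\mid r\nb\ell\mid ra'\ell$
 & $c\nc\ell\mid\na a\ell\mid rb\ell\mid ra'\ell$\\
\quad edge & $[*,b]\,[*,\na']$ & $[\na,a]\,[*,\nb]\,[*,a']$
 & $[c,\nc]\,[\na,a]\,[*,b]\,[*,a']$\\
$g_2$ & $\nc b\ell\mid r\na'\ell$ & $\nc a\na\nb\ell\mid ra'\ell$
 & $\nc ca\na b\ell\mid ra'\ell$\\
\quad edge & $[\nc,b]\,[*,\na']$ & $[\nc,a]\,[\na,\nb]\,[*,a']$
 & $[c,a]\,[\na,b]\,[*,a']$\\
$g_3$ & $ab\nc\na'\ell$ & $a\nc\nb\na a'\ell$ & $acb\na a'\ell$\\
\quad edge & $[a,b]\,[\nc,\na']$ & $[\nc,\nb]\,[\na,a']$ & $[c,b]\,[\na,a']$\\
$g_4$ & $ba\na'\nc r\mid a'r$ & $b\nb\nc r\mid a'\na r$ & $bcr\mid a'\na r$\\
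\quad edge & $[a,\na']\,[\nc,*]\,[a',*]$ & $[b,\nb]\,[\nc,*]\,[\na,*]$
 & $[c,*]\,[\na,*]$\\
$g_5$ & $\nb r\mid\na'ar\mid\ell\nc r\mid\ell a'r$
 & $\nb br\mid\na'r\mid\ell\nc r\mid\ell\na r$
 & $\nb r\mid\na'r\mid\ell cr\mid\ell\na r$\\
\quad edge & $[\nb,*]\,[a,*]\,[\nc,*]\,[a',*]$ & $[b,*]\,[\na',*]\,[\nc,*]\,[\na,*]$
 & $[\nb,*]\,[\na',*]\,[c,*]\,[\na,*]$\\
\bottomrule
\end{tabular}
\caption{The three states of a clause. Agent rows give the histories, separated by
bars. Edge rows give the swaps in order: in $[p,q]$, object $p$ moves right and $q$
moves left, and $*$ is a filler.}
\label{tab:states}
\end{table}

\paragraph{Connecting gadgets.}
Each of the following gadgets gives phases to two adjacent agents. The last two
columns show what the two outer edges carry. In the first two rows, $P=\{p,q\}$.
\begin{center}
\begin{tabular}{lllll}
\toprule
gadget & left agent & right agent & left edge & right edge\\
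\midrule
start & $(p,q,\ell)$ & $(q,p,r)$ & $\lt P$ & $\rt P$\\
end & $(\ell,q,p)$ & $(r,p,q)$ & $\rt P$ & $\lt P$\\
cross & $(\ell,P,Q,\ell)$ & $(r,Q,P,r)$ & $\rt P,\lt Q$ & $\lt Q,\rt P$\\
merge & $(\ell,D,D',\ell)$ & $(r,\na,a),\ (r,a',\na')$ & $\rt D,\lt{D'}$
 & $\lt A,\lt{A'}$\\
\bottomrule
\end{tabular}
\end{center}
The intended swaps on the middle edge are as follows. In a start gadget, there is
the swap $[p,q]$ if $p$ moves right, and no swap otherwise. In an end gadget, there
is the swap $[q,p]$ if $q$ moves right, and no swap otherwise. A cross gadget swaps
the two active objects. A merge gadget has the swap $[a,\na]$ in state $a$ and the
swap $[\na',a']$ in the other states.

\paragraph{Remaining phases of the $g$- and $h$-agents.}
\emph{After} all their clause phases, $g_1$ and $g_2$ get an end gadget for each
variable set $X$ in turn, and $g_3,g_4,g_5$ forward the lines $\lt X$.

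The $h$-agents \emph{begin} with the variables: $h_1$ and $h_2$ get a start gadget
for each $X$ in turn, and $h_3,\dots,h_{10}$ forward the lines $\rt X$. Then, for
each clause in turn, they transform the sequence $\rt B,\rt D,\rt C,\rt{D'}$ in five
stages.
\begin{center}
\begin{tabular}{lll}
\toprule
agents & gadgets & lines to their right\\
\midrule
$h_1,h_2$ & end $C$; end $D'$ & $\rt B,\rt D,\lt C,\lt{D'}$\\
$h_3,h_4$ & cross $D,C$ & $\rt B,\lt C,\rt D,\lt{D'}$\\
$h_5,h_6$ & cross $B,C$; merge & $\lt C,\rt B,\lt A,\lt{A'}$\\
$h_7,h_8$ & cross $B,A$ & $\lt C,\lt A,\rt B,\lt{A'}$\\
$h_9,h_{10}$ & end $B$ & $\lt C,\lt A,\lt B,\lt{A'}$\\
\bottomrule
\end{tabular}
\end{center}
In each stage, both agents forward the lines that take part in no gadget, and the
phases follow the order of the lines.

\paragraph{Fields.}
A field lets lines $\rt{P_1},\dots,\rt{P_k}$ pass lines
$\lt{Q_1},\dots,\lt{Q_{k'}}$. In field~1, the $P_t$ are the lines $B,D,C,D'$ of all
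clauses and the $Q_s$ are the variable lines. In field~2, the $P_t$ are the variable
lines and the $Q_s$ are the lines $C,A,B,A'$ of all clauses.

Let $N=k+k'$. The field has agents $1,\dots,N$, and we call its outside neighbors
$0$ and $N+1$. Let $R_1,\dots,R_{N+k'}$ consist of $k'$ new fillers, the sets
$P_1,\dots,P_k$, and $k'$ more fillers. Let $L_1,\dots,L_{N+k}$ consist of $k$ new
fillers, the sets $Q_1,\dots,Q_{k'}$, and $k$ more fillers. The only phase of agent
$w$ is the longest interval of the sequence
\[
\dots,\ R_i,\ L_{i+w-k'},\ R_{i+1},\ L_{i+1+w-k'},\ \dots
\]
in which all terms are defined. It contains all $P_t$ and all $Q_s$. It begins with
the filler $R_{k'+1-w}$ if $w\le k'$, and with $L_{w-k'}$ otherwise. It ends with the
filler $L_{N+w}$ if $w\le k$, and with $R_{2N+1-w}$ otherwise. The symbols $r$ of
agent $0$ are $L_1,\dots,L_k,R_{N+1},\dots,R_{N+k'}$. The symbols $\ell$ of agent
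$N+1$ are $R_1,\dots,R_{k'},L_{N+1},\dots,L_{N+k}$.

If we omit the inactive objects, then the steps match: the swaps on edge $\{w,w+1\}$
are all defined pairs $[R_i,L_{i+w-k'}]$. In particular, edge $\{0,1\}$ carries the
$P$-lines followed by the $Q$-lines, and edge $\{N,N+1\}$ carries the $Q$-lines
followed by the $P$-lines. This is what the adjacent $g$- and $h$-agents require.

\paragraph{Conflicts.}
For a clause $\lambda_a\vee\lambda_b\vee\lambda_c$ and $p\in\{a,b,c\}$, we say that
$p$ \emph{conflicts} with the literal object $q=\neg\lambda_p$. In field~1, let
$P_t=\{p,\tilde p\}$ and $Q_s=\{q,\tilde q\}$, and let $w=k+s-t\in\{1,\dots,N-1\}$.
Agent $w$ lists $P_t$ directly before $Q_s$, and agent $w+1$ lists $Q_s$ directly
before $P_t$. We reorder these four entries as
\[
\tilde p,\ q,\ p,\ \tilde q\quad\text{at agent }w,\qquad\qquad
\tilde q,\ p,\ q,\ \tilde p\quad\text{at agent }w+1 .
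\]
This does not affect the intended histories unless both $p$ and $q$ are active.
Each $P$-line conflicts with at most one $Q$-line. Consecutive $P$-lines never
conflict with the same $Q$-line, because a clause has three distinct variables and
$D'$ has no conflict. So the reordered parts of a list are disjoint.

This completes the construction, which takes polynomial time. Every object begins
exactly one phase and ends exactly one phase.

\paragraph{A solution yields a satisfying assignment.}
In each clause, at least one of $a,b,c$ moves right. To see this, suppose that $b$
and $c$ move left. Then $c$, whose origin is $g_1$, never visits $g_3$, whereas $b$
comes to $g_3$ from $g_4$. The phase of $g_3$ begins with $a,c,b$. So she gives $a$
in exchange for $b$, and $a$ moves right.

For each variable, at least one literal object moves left, because $h_1$ has to
obtain the filler of the start gadget from her left neighbor. Choose one such
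literal for each variable and make it true.

Suppose that some clause is false, and let $p\in\{a,b,c\}$ move right. Then the
conflicting object $q=\neg\lambda_p$ moves left, so both traverse field~1. There we
have $q\prec_w p$ and $p\prec_{w+1}q$ for some $w$. By Lemma~\ref{lem:flip}, agent
$w$ gives $q$ to agent $w+1$, which contradicts the direction of $q$.

\paragraph{A satisfying assignment yields a solution.}
Send the true literals left and the false literals right. Put each clause into a
state $p$ for which $\lambda_p$ is true. Then no two conflicting objects are both
active in field~1, and the histories and swaps described above form a plan. By
Lemma~\ref{lem:plan}, it remains to exclude a deadlock. Suppose that there is one,
with the swap $t_e$ on edge $e$.

Let an object cross consecutive edges $e$ and $f$ in the direction of the deadlock.
Its two swaps are consecutive for the common agent. Hence, if $t_e$ is not earlier
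than its swap on $e$, then $t_f$ is not earlier than its swap on $f$. The same
holds with ``later'' in place of ``not earlier''.

In either direction, the deadlock leads from the $g$-agents through one field to
the $h$-agents, and through the other field back. On the edge by which it enters
the first field, the earliest swap moves a clause object in the direction of the
deadlock. By the previous paragraph, the deadlock leaves this field no earlier than
that object. The $h$-agents have all their variable phases before their clause
phases. So all swaps of the deadlock at $h$-agents belong to clause phases.

The deadlock therefore enters the second field later than the active object of the
last variable line, which moves in the same direction. It also leaves the field
later than this object. But the swap in which this object leaves the field is the
last one on its edge, a contradiction.
\end{proof}

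\section{Two Hubs}

The previous reduction needs a long cycle. We next show that many short cycles are
hard as well. Here an object has many possible routes, and we use deadlocks to
express conflicts.

\begin{theorem}\label{thm:hubs}
\RA{} is NP-complete on the graphs $K_{2,n}$.
\end{theorem}

\begin{proof}
We reduce from \textsc{3-Dimensional Matching}~\cite{GJ79}. We are given disjoint
sets $X,Y,Z$ of equal size and a set of triples from $X\times Y\times Z$, and we ask
whether some of the triples cover each element exactly once. Our graph has two
nonadjacent \emph{hubs} $u$ and $v$. Every other agent is adjacent to exactly the
two hubs.

\paragraph{Phases at the hubs.}
We may give phases to the hubs without leaving the class. For a hub with phases
$S_1,\dots,S_k$, take new objects $d_0,\dots,d_k$ and give her the list
$(d_0,S_1,d_1,\dots,S_k,d_k)$. If $S_i$ begins with $s_i$ and ends with $e_i$, add
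two agents with the lists $(s_i,d_{i-1})$ and $(d_i,e_i)$. The other hub lists no
$d_i$. So in every solution this hub trades $d_{i-1}$ for $s_i$ and $e_i$ for $d_i$,
and her other swaps stay within her phases. Conversely, these trades can be
inserted into any phased solution. In what follows, only the hubs have more than
one phase.

\paragraph{Selectors and switches.}
We use two kinds of gadgets. Each has its own objects, one phase at each hub, and
one or two \emph{exchanges}. An exchange $(p,q)$ is an opportunity to pass $p$ from
$u$ to $v$ and $q$ from $v$ to $u$.
\begin{center}
\begin{tabular}{lllll}
\toprule
gadget & phase of $u$ & phase of $v$ & lists of further agents & exchanges\\
\midrule
selector & $(p,q)$ & $(q,p)$ & none & $(p,q)$\\
switch & $(a,c,c',a')$ & $(c,a,a',c')$ & $(a',a)$ and $(c',c)$
 & $(a,c)$ and $(c',a')$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Channels.}
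A \emph{channel} joins exchanges $(p,q)$ and $(p',q')$ of two different gadgets. It
has two new objects $b$ and $e$. We insert $b,e$ between $p$ and $q$ in the list of
$u$, and between $q'$ and $p'$ in the list of $v$. We add a \emph{relay} agent with
the list $(b,p,q,q',p',e)$ and a \emph{helper} agent with the list $(e,b)$.

In a swap of the relay, the two objects lie in one phase of a hub, who ranks them
oppositely to the relay. With $u$, this allows only the steps $(b,p)$, $(q,e)$ and
$(q',p')$. With $v$, it allows only $(p,q)$, $(b,q')$ and $(p',e)$. So the history of
the relay is either $(b,p,q,e)$ or $(b,q',p',e)$. In the first case she carries out
the exchange $(p,q)$, and in the second case the exchange $(p',q')$. We say that the
corresponding gadget \emph{uses} the channel. Thus, in a solution, each channel is
used by exactly one of its two gadgets.

Conversely, an unused channel can carry out either exchange as soon as the hubs
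hold its two objects. For $(p,q)$, the swaps are between $u$ and the relay, $u$ and
the helper, $v$ and the relay, and $u$ and the relay. For $(p',q')$, the roles of
the hubs are reversed.

\paragraph{Construction.}
Take a selector for each element of $X\cup Y$. For each triple $t=(x,y,z)$, take
three switches $t_1,t_2,t_3$ and four channels that join consecutive gadgets in the
sequence $x,t_1,t_2,t_3,y$. The two channels of a switch are attached to its two
different exchanges. Hub $u$ has her phases in any order in which, for each
$z\in Z$, the switches $t_2$ of the triples containing $z$ are consecutive. Hub $v$
has the same order, except that each of these groups is reversed.

\paragraph{A solution yields a matching.}
A selector uses exactly one channel, since $u$ gives away $p$ exactly once and only
the relays of its channels can take it.

A switch uses both of its channels or neither. Indeed, if the exchange $(a,c)$ is
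carried out, then the agent with the list $(a',a)$ has to get $a$ from $v$. So $v$
obtains $a'$, and $a'$ can reach $u$ only through the second channel. If $(a,c)$ is
not carried out, then $u$ has to trade $a$ for $a'$ with that agent. This ends her
phase without the second exchange. We call the switch \emph{on} in the first case
and \emph{off} in the second.

For a triple $t=(x,y,z)$, it follows that $t_2$ is on if and only if $t_1$ is off,
which holds if and only if $x$ uses its channel to $t_1$. The same is true for $t_3$
and $y$. Hence the triples $t$ for which $t_2$ is on cover each element of $X\cup Y$
exactly once.

In a switch that is on, neither hub can finish her phase before the other has begun
hers. So two switches that the hubs order oppositely cannot both be on. Each element
of $Z$ is therefore covered at most once, and thus exactly once because $|Z|=|X|$.

\paragraph{A matching yields a solution.}
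For a triple $t$ of the matching, turn $t_2$ on and $t_1,t_3$ off, and let the two
selectors use their channels to $t_1$ and $t_3$. For every other triple, turn $t_2$
off and $t_1,t_3$ on. Then each channel is used exactly once.

In a switch that is off, $u$ trades $a$ for $a'$ and $v$ trades $c$ for $c'$, and
neither has to wait for the other. In a switch that is on, the hubs first carry out
$(a,c)$. Then $u$ trades $c$ for $c'$ and $v$ trades $a$ for $a'$, and finally they
carry out $(c',a')$. Each reversed group contains only one switch that is on. So the
hubs reach the selectors and the switches that are on in the same order, and all
phases can be completed.
\end{proof}

\section{A Dichotomy}

Long cycles and the graphs $K_{2,n}$ are the only reasons for a block to be large.
More precisely, for every $t$, each sufficiently large 2-connected graph has the
cycle $C_t$ or the graph $K_{2,t}$ as a topological
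minor~\cite[Section~9.4]{Diestel}. This lets us combine our results.

\begin{theorem}\label{thm:dich}
Let $\mathcal G$ be a graph class that is closed under topological minors. Suppose
that $\mathcal G$ is closed under attaching a leaf to a vertex, or that it does not
contain all cycles. Then \RA{} on $\mathcal G$ is polynomial-time solvable if the
blocks of the graphs in $\mathcal G$ have bounded size, and NP-complete otherwise.
\end{theorem}
\begin{proof}
The first case follows from Theorem~\ref{thm:alg}. In the second case, $\mathcal G$
contains $C_t$ or $K_{2,t}$ for every $t\ge3$. Hence it contains all graphs $K_{2,t}$
or all cycles. If it contains all $K_{2,t}$, then Theorem~\ref{thm:hubs} applies. If
it contains all cycles, then by assumption it is closed under attaching leaves, and
Theorem~\ref{thm:cycle} applies.
\end{proof}

\section{Conclusion}

The tractability of \RA{} on trees and on cycles is fragile: one edge added to a
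tree with few leaves can make the problem NP-complete. Unless
$\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm exists even for feedback edge
number one, for maximum degree three, or for vertex cover number two. On the classes
of Theorem~\ref{thm:dich}, bounded block size is exactly what makes the problem easy.

The dichotomy leaves out classes that contain all cycles but restrict what may be
attached to them. What is the smallest number of pendant paths that makes a cycle
hard? By our results it lies between two and fifteen, unless
$\mathrm{P}=\mathrm{NP}$. Is the problem hard on a cycle with a single chord? Finally,
both of our reductions use long preference lists, and we do not know whether the
problem stays hard on graphs with one cycle when the lists have bounded length.

\end{document}
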